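\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\Rz}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}

\title[Riesz transforms on $ax+b$ groups via rotations]{Riesz transforms on $ax+b$ groups\\ via the method of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martini's theorem that the Riesz transforms $\Rz_j = X_j\opL^{-1/2}$, $j=0,\dots,n$, of the distinguished Laplacian on $G=\RR^n\rtimes\RR$ are bounded on $L^p(G)$ for all $p\in(1,\infty)$. The main point is an exact formula that writes each $\Rz_j-\Rz_j^*$ as an average of one-dimensional singular integrals along one-parameter subgroups of $G$. By duality, this reduces the theorem to the range $p\le 2$, for which we include a brief proof based on the obstacle method of Ouyang, Spector and Stockdale. The resulting bounds do not depend on $n$.
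\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$, and let $G=\RR^n\rtimes\RR$ be the $ax+b$ group, with product
\[
(x,u)\cdot(x',u')=(x+e^ux',u+u').
\]
All Lebesgue spaces on $G$ refer to the right Haar measure $dx\,du$. Consider the left-invariant vector fields and the Laplacian
\[
X_0=\partial_u,\qquad X_j=e^u\partial_{x_j}\quad(j=1,\dots,n),\qquad \opL=-\sum_{j=0}^nX_j^2,
\]
together with the Riesz transforms $\Rz_j=X_j\opL^{-1/2}$. The purpose of this note is to give a simple proof of the following result.

\begin{thm}\label{thm:main}
Let $p\in(1,\infty)$. The operators $\Rz_0,\dots,\Rz_n$ are bounded on $L^p(G)$, and their norms are at most a constant depending only on $p$.
\end{thm}

Apart from the uniformity in $n$, which comes for free here, this is the main theorem of Martini \cite[Theorem 1.1]{M}. The case $n=j=1$ goes back to Sj\"ogren \cite{S} and Gaudry and Sj\"ogren \cite{GS}. The range $p\le2$ is due to Hebisch and Steger \cite{HS}, who built for this purpose a Calder\'on--Zygmund theory suited to the exponential growth of $G$.

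For $p>2$, the argument of \cite{M} derives precise asymptotics for the kernels and splits them into local parts and parts at infinity. The former are treated with the theory of \cite{HS}, and the latter with an operator-valued Fourier multiplier theorem, whose hypotheses are checked through estimates with Muckenhoupt weights. Two further proofs are contained in the extensions of the theorem to solvable extensions of Carnot groups, by Martini and Plewa \cite{MP}, and to Damek--Ricci spaces, by Liu and Martini \cite{LM}. Both retain the splitting and rely on operator-valued spectral multiplier theorems.

The proof below needs none of these tools. It treats all $j$ and $n$ together, and it does not assume the result of \cite{HS}. Besides basic semigroup theory, it uses classical formulas for Bessel functions, the $L^p$-boundedness of odd singular integrals on the real line, and the Marcinkiewicz interpolation theorem.

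\subsection*{Proof strategy}
In Section \ref{s:formula} we write $\opL^{-1/2}$ as a superposition of explicit operators $E_r$, whose kernels are Gaussian in $x$. The density $M(r)$ of this superposition is \emph{increasing}.

In Section \ref{s:rotations} we consider the skew-adjoint operators
\[
\Rz_j-\Rz_j^*=X_j\opL^{-1/2}+\opL^{-1/2}X_j .
\]
We parametrise $G$ by the one-parameter subgroups $t\mapsto((e^t-1)y,t)$, $y\in\RR^n$. In these coordinates the kernel of $X_jE_r+E_rX_j$ is that of $E_r$ multiplied by $2ry_j\sinh t$, where $y_0=1$. As a result, $\Rz_j-\Rz_j^*$ is an average of convolutions with odd kernels along these subgroups. These kernels are $O(1/|t|)$, and they decrease for $t>0$ because $M$ increases. Hence $\Rz_j-\Rz_j^*$ is bounded on $L^p(G)$ for all $p\in(1,\infty)$, and Theorem \ref{thm:main} for $p$ is equivalent to Theorem \ref{thm:main} for the conjugate exponent.

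The closest precedent for this step is the work of Levi, Martini, Santagati, Tabacco and Vallarino \cite{LMSTV} on homogeneous trees. There the range $p>2$ is reached by transferring a bound from $\ZZ$ to the skew-adjoint part of the Riesz transform. The operator $\Rz_0-\Rz_0^*$ also appears in \cite{M}, where it is studied through its asymptotics. The method of rotations is due to Calder\'on and Zygmund \cite{CZ}, and our use of Gaussian averages recalls Pisier's \cite{P}. Bessel function formulas for the resolvent of $\opL$ were used in \cite{S,GS,MP}, and the heat kernel of $\opL$ is known to be a superposition of kernels like those of the $E_r$ (see \cite[Section 2]{MP}). What we add is the exact formula of Proposition \ref{prp:rotations}, which covers all directions at once, and the use of monotonicity in place of derivative estimates.

Section \ref{s:weak} deals with $p\le2$. The idea there is not ours. It is the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}, with which Chen, Jiang, Li and Li \cite{CJLL} proved that the Riesz transform is of weak type $(1,1)$ on complete Riemannian manifolds. As in Wang's work on graphs \cite{W}, we obtain the decomposition from the contraction principle. We can do so because we first replace $X_j$ by a difference quotient.

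\subsection*{Some open questions}
An averaging argument of this kind gives no endpoint information on the adjoints $\Rz_j^*$, and we do not recover their weak type $(1,1)$ for $j\ge1$ \cite[Theorem 1.2]{M}. Nor do we treat the more general groups of \cite{MP,LM}. It would be interesting to know whether Proposition \ref{prp:rotations} has an analogue on them.

\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and we use subscripts for any parameters on which $C$ may depend. All operators on $G$ considered below are real, so functions on $G$ are taken to be real-valued. The inner product of $L^2(G)$ is $\langle\cdot,\cdot\rangle$, the measure of a set $\Omega\subseteq G$ is $|\Omega|$, and $p'=p/(p-1)$.

\section{Resolvent formulas and the inverse square root}\label{s:formula}

We first collect some standard facts. Right translations are isometries of every $L^p(G)$, and the $X_j$ are skew-symmetric. The operator $\opL$ is essentially self-adjoint on $C_c^\infty(G)$. The semigroup $e^{-t\opL}$ is contractive on every $L^p(G)$, and by subordination so is $e^{-tB}$, where $B=\opL^{1/2}$. The space $C_c^\infty(G)$ is a core for $B$, and
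\[
\|Bf\|_2^2=\sum_{j=0}^n\|X_jf\|_2^2,\qquad f\in\Dom B.
\]
In particular $B$ is injective, as no nonzero function in $L^2(G)$ is independent of $u$. By definition, $\Rz_j$ is the unique contraction of $L^2(G)$ such that $\Rz_jB=X_j$ on $\Dom B$.

For $r>0$, let $E_r$ be the integral operator on $G$ with the positive symmetric kernel
\begin{equation}\label{eq:E}
E_r(x,u;x',v)=e^{-r(\cosh(v-u)-1)}\left(\frac{r}{2\pi e^{u+v}}\right)^{n/2}\exp\left(-\frac{r|x'-x|^2}{2e^{u+v}}\right).
\end{equation}
Define also
\begin{equation}\label{eq:M}
M(r)=\int_0^\infty\frac{1-e^{-r(1+\cosh\theta)}}{\pi^2+\theta^2}\,d\theta .
\end{equation}
Clearly $M$ is increasing and $0\le M\le1/2$.

We need two classical formulas for the modified Bessel functions $I_\lambda$ and $K_\lambda$, where $\lambda>0$. The first is the product formula \cite[6.653.1]{GR}, which after an inversion of the integration variable reads
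\begin{equation}\label{eq:product}
I_\lambda(a)K_\lambda(b)=\frac12\int_0^\infty\exp\left(-\frac{ab}{2r}-r\,\frac{a^2+b^2}{2ab}\right)I_\lambda(r)\,\frac{dr}{r},\qquad 0<a<b.
\end{equation}
The second is Schl\"afli's integral \cite[8.431.5]{GR}: for $r>0$,
\begin{equation}\label{eq:schlafli}
I_\lambda(r)=\frac1\pi\int_0^\pi e^{r\cos\theta}\cos(\lambda\theta)\,d\theta-\frac{\sin(\pi\lambda)}{\pi}\int_0^\infty e^{-r\cosh\theta-\lambda\theta}\,d\theta .
\end{equation}

\begin{prp}\label{prp:formula}
For all $f,g\in C_c^\infty(G)$,
\[
\frac2\pi\int_0^\infty\langle(\lambda^2+\opL)^{-1}f,g\rangle\,d\lambda=\frac1\pi\int_0^\infty M(r)\,\langle E_rf,g\rangle\,\frac{dr}{r},
\]
and both integrals converge absolutely.
\end{prp}

\begin{proof}
The Fourier transform in $x$ turns $\lambda^2+\opL$ into $\lambda^2-\partial_u^2+|\xi|^2e^{2u}$. For $\xi\ne0$, this operator annihilates $I_\lambda(|\xi|e^u)$ and $K_\lambda(|\xi|e^u)$, which decay at $-\infty$ and $+\infty$ respectively and have unit Wronskian. Its Green function is therefore $I_\lambda(|\xi|e^{\min\{u,v\}})K_\lambda(|\xi|e^{\max\{u,v\}})$. By \eqref{eq:product}, this equals
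\[
\frac12\int_0^\infty e^{-r}I_\lambda(r)\left[e^{-r(\cosh(v-u)-1)}\,e^{-|\xi|^2e^{u+v}/(2r)}\right]\frac{dr}{r}.
\]
The bracket is the Fourier transform of \eqref{eq:E} with respect to $x-x'$. Thus
\begin{equation}\label{eq:resolvent}
\langle(\lambda^2+\opL)^{-1}f,g\rangle=\frac12\int_0^\infty e^{-r}I_\lambda(r)\,\langle E_rf,g\rangle\,\frac{dr}{r}.
\end{equation}

Next, for $\epsilon>0$, formula \eqref{eq:schlafli} gives
\[
\int_0^\infty e^{-\epsilon\lambda}I_\lambda(r)\,d\lambda=\frac1\pi\int_0^\pi\frac{\epsilon\,e^{r\cos\theta}}{\epsilon^2+\theta^2}\,d\theta-\int_0^\infty\frac{e^{-r\cosh\theta}}{\pi^2+(\theta+\epsilon)^2}\,d\theta .
\]
As $\epsilon\to0$, the first term on the right tends to $e^r/2$. Since $I_\lambda(r)>0$ and $\int_0^\infty(\pi^2+\theta^2)^{-1}\,d\theta=1/2$, we obtain
\[
\int_0^\infty e^{-r}I_\lambda(r)\,d\lambda=M(r).
\]

It remains to integrate \eqref{eq:resolvent} in $\lambda$. The kernel \eqref{eq:E} is $O(r^{n/2})$ on compact sets, and its integral in $(x',v)$ is $\int_\RR e^{-r(\cosh t-1)}\,dt\le(2\pi/r)^{1/2}$. Hence $|\langle E_rf,g\rangle|\lesssim_{n,f,g}\min\{r^{n/2},r^{-1/2}\}$, and Fubini's theorem applies.
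\end{proof}

\section{The method of rotations for the skew-adjoint parts}\label{s:rotations}

For $y\in\RR^n$ and $t\in\RR$, let $U_t^y$ be the right translation by $((e^t-1)y,t)$, that is,
\[
U_t^yf(x,u)=f(x+e^u(e^t-1)y,\,u+t).
\]
We set $y_0=1$ and $s(t)=2\sinh(t/2)$. For $\rho>0$ we define
\[
\omega_\rho(y)=\left(\frac{\rho}{2\pi}\right)^{n/2}e^{-\rho(1+|y|^2)/2},\qquad
k_\rho(t)=\coth(t/2)\,M\!\left(\frac{\rho}{s(t)^2}\right).
\]
Since $\omega_\rho$ is $e^{-\rho/2}$ times a centred Gaussian density with variance $1/\rho$ in each coordinate,
\begin{equation}\label{eq:moment}
\int_{\RR^n}|y_j|\,\omega_\rho(y)\,dy\le(1+\rho^{-1/2})\,e^{-\rho/2},\qquad j=0,\dots,n.
\end{equation}

\begin{prp}\label{prp:rotations}
For $j=0,\dots,n$ and all $f,g\in C_c^\infty(G)$,
\[
\langle(\Rz_j-\Rz_j^*)f,g\rangle=\lim_{N\to\infty}\frac1\pi\int_0^\infty\!\!\int_{\RR^n}y_j\,\omega_\rho(y)\int_{s(t)^2>\rho/N}k_\rho(t)\,\langle U_t^yf,g\rangle\,dt\,dy\,d\rho .
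\]
\end{prp}

\begin{proof}
As $B$ is injective, the spectral theorem gives $\frac2\pi\int_0^\infty B(\lambda^2+\opL)^{-1}\,d\lambda=I$ in the weak sense. Using $\Rz_jB=X_j$ and Proposition \ref{prp:formula}, we get
\[
\langle\Rz_jf,g\rangle=-\frac2\pi\int_0^\infty\langle(\lambda^2+\opL)^{-1}f,X_jg\rangle\,d\lambda=-\frac1\pi\int_0^\infty M(r)\,\langle E_rf,X_jg\rangle\,\frac{dr}{r}.
\]
Subtracting the same identity with $f$ and $g$ interchanged yields
\begin{equation}\label{eq:anticomm}
\langle(\Rz_j-\Rz_j^*)f,g\rangle=\lim_{N\to\infty}\frac1\pi\int_0^NM(r)\,\langle(X_jE_r+E_rX_j)f,g\rangle\,\frac{dr}{r}.
\end{equation}

Given $(x,u)$, we describe the points $(x',v)$ with $v\ne u$ by the coordinates $(y,t)$, where
\[
v=u+t,\qquad x'=x+(e^v-e^u)\,y .
\]
Then $f(x',v)=U_t^yf(x,u)$. Moreover $(e^v-e^u)^2=e^{u+v}s(t)^2$ and $\cosh t-1=s(t)^2/2$, so \eqref{eq:E} becomes
\[
E_r(x,u;x',v)\,dx'\,dv=\omega_{rs(t)^2}(y)\,dy\,dt .
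\]
By integration by parts, the kernel of $X_0E_r+E_rX_0$ is
\[
(\partial_u-\partial_v)E_r=2r\sinh(t)\,E_r,
\]
because $\partial_u-\partial_v$ annihilates functions of $u+v$. For $j\ge1$, the kernel of $X_jE_r+E_rX_j$ is
\[
(e^u\partial_{x_j}-e^v\partial_{x'_j})E_r=r\,\frac{e^u+e^v}{e^{u+v}}\,(x'_j-x_j)\,E_r=2ry_j\sinh(t)\,E_r .
\]
For every $j=0,\dots,n$, the integral in \eqref{eq:anticomm} is therefore equal to
\begin{equation}\label{eq:triple}
\int_0^N\!\!\int_\RR\int_{\RR^n}2\sinh(t)\,M(r)\,y_j\,\omega_{rs(t)^2}(y)\,\langle U_t^yf,g\rangle\,dy\,dt\,dr .
\end{equation}

This integral converges absolutely. Indeed, $\langle U_t^yf,g\rangle$ is bounded and vanishes for large $|t|$, uniformly in $y$, while by \eqref{eq:moment}
\[
|\sinh t|\int_{\RR^n}|y_j|\,\omega_{rs(t)^2}(y)\,dy\le|\sinh t|+r^{-1/2}\cosh(t/2).
\]
So we may substitute $\rho=rs(t)^2$ for $r$ in \eqref{eq:triple} and reorder the integrations. Since $2\sinh(t)/s(t)^2=\coth(t/2)$, this gives the stated formula.
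\end{proof}

To estimate the innermost integral we use the classical theorem on truncated singular integrals \cite[Chapter II, \S3.2, Theorem 2]{St}, in dimension one. Suppose that $k$ is odd and satisfies
\begin{equation}\label{eq:CZ}
|k(t)|\le\frac{A}{|t|},\qquad \sup_{h>0}\int_{|t|\ge2h}|k(t-h)-k(t)|\,dt\le A.
\end{equation}
Then, for $p\in(1,\infty)$, convolution with $k\chi_{\{|t|>\epsilon\}}$ has norm $\lesssim_pA$ on $L^p(\RR)$, uniformly in $\epsilon>0$.

\begin{lem}\label{lem:line}
Let $p\in(1,\infty)$. For all $\rho,\epsilon>0$, $y\in\RR^n$ and $f,g\in C_c^\infty(G)$,
\[
\left|\int_{|t|>\epsilon}k_\rho(t)\,\langle U_t^yf,g\rangle\,dt\right|\lesssim_p(1+\rho)\,\|f\|_p\,\|g\|_{p'}.
\]
\end{lem}

\begin{proof}
The shear $Vf(x,u)=f(x+e^uy,u)$ is an isometry of every $L^q(G)$, and $VU_t^y=U_t^0V$. We may therefore assume that $y=0$. As $U_t^0$ is translation in the variable $u$ alone, it suffices to check that the odd function $k_\rho$ satisfies \eqref{eq:CZ} with $A\lesssim1+\rho$.

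For $0<t\le2$ we have $k_\rho(t)\le\frac12\coth(t/2)\lesssim1/t$. For $t\ge2$, splitting the integral \eqref{eq:M} at $\theta=t/2$ gives
\[
M(r)\le r\int_0^{t/2}(1+\cosh\theta)\,d\theta+\int_{t/2}^\infty\frac{d\theta}{\theta^2}\lesssim re^{t/2}+\frac1t .
\]
Taking $r=\rho/s(t)^2\lesssim\rho e^{-t}$, we conclude that $k_\rho(t)\lesssim(1+\rho)/t$ for all $t>0$.

Finally, on $(0,\infty)$ the function $k_\rho$ is a product of two positive decreasing functions, and it tends to $0$ at infinity. The second integral in \eqref{eq:CZ} thus telescopes:
\[
\int_{2h}^\infty\bigl(k_\rho(t-h)-k_\rho(t)\bigr)\,dt+\int_{2h}^\infty\bigl(k_\rho(t)-k_\rho(t+h)\bigr)\,dt=\int_h^{3h}k_\rho(t)\,dt\lesssim1+\rho.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:skew}
For $p\in(1,\infty)$, $j=0,\dots,n$ and $f,g\in C_c^\infty(G)$,
\[
|\langle(\Rz_j-\Rz_j^*)f,g\rangle|\lesssim_p\|f\|_p\,\|g\|_{p'}.
\]
\end{cor}

\begin{proof}
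The set $\{t: s(t)^2>\rho/N\}$ has the form $\{|t|>\epsilon\}$. By Proposition \ref{prp:rotations}, Lemma \ref{lem:line} and \eqref{eq:moment}, the claim follows from the finiteness of
\[
\int_0^\infty(1+\rho)(1+\rho^{-1/2})\,e^{-\rho/2}\,d\rho.\qedhere
\]
\end{proof}

\section{The weak type estimate and the proof of the theorem}\label{s:weak}

The following variant of the decompositions in \cite{OSS,CJLL,W} takes the place of the Calder\'on--Zygmund decomposition.

\begin{lem}\label{lem:dec}
Let $P$ be a linear operator on $L^1\cap L^2(G)$ whose $L^1$ and $L^2$ operator norms are both less than $1$. For all $f\in L^1\cap L^2(G)$ and $\alpha>0$ there are $g,b\in L^1\cap L^2(G)$ such that
\[
f=g+(I-P)b,\qquad\|g\|_2^2\le\alpha\|f\|_1,\qquad|\{b\ne0\}|\le\alpha^{-1}\|f\|_1.
\]
\end{lem}

\begin{proof}
The function $\sigma(a)=\sgn(a)\max\{|a|-\alpha,0\}$ is $1$-Lipschitz and vanishes at $0$. So $w\mapsto f+P\sigma(w)$ is a strict contraction of $L^1\cap L^2(G)$ for the norm $\|\cdot\|_1+\|\cdot\|_2$. Let $w$ be its fixed point, and set $b=\sigma(w)$ and $g=w-b$. Then $f=g+(I-P)b$. Since $|w|=|g|+|b|$,
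\[
\|g\|_1+\|b\|_1=\|f+Pb\|_1\le\|f\|_1+\|b\|_1,
\]
whence $\|g\|_1\le\|f\|_1$. Both estimates follow, because $|g|\le\alpha$ everywhere, with equality where $b\ne0$.
\end{proof}

\begin{prp}\label{prp:weak}
For $j=0,\dots,n$, $f\in L^1\cap L^2(G)$ and $\alpha>0$,
\[
|\{|\Rz_jf|>\alpha\}|\le11\,\alpha^{-1}\|f\|_1.
\]
\end{prp}

\begin{proof}
For $h>0$, let $W_h$ be the right translation by $\exp(hX_j)$, and let $A_h=h^{-1}\int_0^hW_\tau\,d\tau$. Then $W_h-I=hA_hX_j=hA_h\Rz_jB$ on $\Dom B$. The operator
\[
P_h=(1+h^2+hB)^{-1}=\int_0^\infty e^{-\tau(1+h^2)}e^{-\tau hB}\,d\tau
\]
has norm at most $(1+h^2)^{-1}$ on $L^1(G)$ and on $L^2(G)$. Moreover $(I-P_h)^{-1}=I+h^{-1}(h+B)^{-1}$, and so
\[
T_h:=(W_h-I)(I-P_h)^{-1}=W_h-I+A_h\Rz_jB(h+B)^{-1}.
\]
The last expression shows that $\|T_h\|_{2\to2}\le3$. It also shows that $T_hf\to\Rz_jf$ in $L^2(G)$ as $h\to0$, since $W_h$, $A_h$ and $B(h+B)^{-1}$ all tend strongly to $I$.

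Now apply Lemma \ref{lem:dec} with $P=P_h$. This gives $T_hf=T_hg+W_hb-b$, where $W_hb-b$ vanishes outside a set of measure at most $2\alpha^{-1}\|f\|_1$. By Chebyshev's inequality,
\[
|\{|T_hf|>\alpha\}|\le2\alpha^{-1}\|f\|_1+9\alpha^{-2}\|g\|_2^2\le11\,\alpha^{-1}\|f\|_1.
\]
To conclude, let $h\to0$ along a sequence for which $T_hf\to\Rz_jf$ almost everywhere, and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p\in(1,2]$, the theorem follows from Proposition \ref{prp:weak} and the bound $\|\Rz_j\|_{2\to2}\le1$ by Marcinkiewicz interpolation. For $p\in(2,\infty)$ and $f,g\in C_c^\infty(G)$, Corollary \ref{cor:skew} and the bound just obtained for the exponent $p'$ give
\[
|\langle\Rz_jf,g\rangle|\le|\langle(\Rz_j-\Rz_j^*)f,g\rangle|+|\langle f,\Rz_jg\rangle|\lesssim_p\|f\|_p\,\|g\|_{p'}.
\]
In both cases the constants depend only on $p$.
\end{proof}

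\end{document}
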